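\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\M{\mathcal M}
\def\K{\mathcal K}
\def\Gr{\mathrm{Gr}}
\def\Wr{\mathrm{Wr}}

\title{The moduli space metric of hyperbolic vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $L^2$-metric of the moduli space of $N$ vortices on the hyperbolic plane for every $N$. Its K\"ahler potential is given by a Fekete problem for $N+1$ points on a circle, and its K\"ahler form is the Virasoro form of a map of the circle at infinity. We also find exact geodesics without imposing symmetry, and prove that for $N\geqslant3$ the metric cannot be expressed by radicals in the vortex positions.
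\end{abstract}

\maketitle

\section*{Introduction}

Slowly moving solitons of Bogomolny type are described by the geodesics of the $L^2$-metric on their moduli space \cite{M82,MS04}. This metric is rarely known exactly. For Abelian Higgs vortices the natural place to look for it is the hyperbolic plane of curvature $-\frac12$, where Witten \cite{W77} solved the static equations in terms of finite Blaschke products.

Strachan \cite{St92} expressed the metric $\gamma$ of the hyperbolic $N$-vortex moduli space $\M_N$ through the local expansions of the Higgs field at its zeros, and Samols \cite{Sa92} generalized the method. The expression is implicit, since it involves derivatives of the expansion coefficients with respect to the vortex positions. Strachan evaluated it for $N\leqslant2$. Chen and Manton \cite{CM05} wrote a K\"ahler potential for all $N$ as a regularized Liouville action, which is an integral over the disk. Krusch and Sutcliffe \cite{KSu06}, and Krusch and Speight \cite{KSp10}, computed the restriction of $\gamma$ to certain surfaces in $\M_N$ made of regular vortex polygons. As noted in \cite{KSp10}, the calculation of the full metric becomes intractable for $N\geqslant3$, and to our knowledge the problem has remained open.

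\bigskip

This paper determines $\gamma$ for all $N$. Let $\D$ be the unit disk, $\T$ its boundary, and $n=N+1$. A point of $\M_N$ is an effective divisor $D=Z_1+\dots+Z_N$ in $\D$. A Blaschke product of degree $n$ {\em represents} $D$ if its critical points in $\D$, with multiplicities, are the $Z_r$. Define
\[
\Phi(D)=\max_{t_1,\dots,t_n\in\T}\ \frac{\prod_{j<k}|t_j-t_k|^2}{\prod_{j,r}|t_j-Z_r|^2}.
\]
A maximizer is called a {\em Fekete set} of $D$. The Fekete sets are exactly the fibers over $\T$ of any representing Blaschke product (Theorem~\ref{thm:fek}). To a Fekete set we attach the numbers
\[
m_j=\frac{\prod_r|t_j-Z_r|^2}{\prod_{k\neq j}|t_j-t_k|^2},\qquad
c_{jk}=\frac{m_jm_k}{|t_j-t_k|^2},\qquad
\xi_{rj}=\frac{m_jt_j}{(t_j-Z_r)^2}.
\]
Let $\mathcal L$ be the $n\times n$ matrix with off-diagonal entries $-c_{jk}$ and zero row sums. Let $L$ be its upper left $N\times N$ block, which is positive definite.

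\begin{main}
{\rm [The metric of hyperbolic vortices]} For every $N\geqslant1$ the following hold.
\begin{enumerate}
\item {\rm [Potential]} The function
\[
\K=8\pi\log\Phi+4\pi\log\prod_{r,s}\left(1-Z_r\bar Z_s\right)
\]
is a real analytic K\"ahler potential for $\gamma$ on all of $\M_N$. If $f$ represents $D$ and has zeros $a_1,\dots,a_n$, then
\[
\log\Phi(D)=\frac n{2\pi}\int_0^{2\pi}\log|f'(e^{i\theta})|\,d\theta-\log\prod_{j,k}(1-a_j\bar a_k).
\]
\item {\rm [Metric]} For any Fekete set, $\gamma=\sum\gamma_{r\bar s}\,dZ_r\,d\bar Z_s$ with
\[
\gamma_{r\bar s}=4\pi\sum_{j,k=1}^N\xi_{rj}\,(L^{-1})_{jk}\,\bar\xi_{sk}-\frac{4\pi}{(1-Z_r\bar Z_s)^2}.
\]
\item {\rm [Boundary]} Write $f(e^{i\theta})=e^{i\vartheta(\theta)}$. For any two infinitesimal variations $X,Y$ of $f$ among Blaschke products of degree $n$, the K\"ahler form is
\[
\omega(X,Y)=\int_0^{2\pi}\Big((X\vartheta)\,(Y\vartheta)'-(X\log\vartheta')\,(Y\log\vartheta')'\Big)\,d\theta .
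\]
\item {\rm [Coverings]} For every Blaschke product $B$ of degree $k$, the map $f\mapsto f\circ B$ induces a totally geodesic holomorphic embedding $\iota_B:\M_N\to\M_{kn-1}$, and $\iota_B^*\gamma=k\gamma$.
\item {\rm [Algebraicity]} The functions $\gamma_{r\bar s}$ generate an extension of $\C(Z_1,\dots,Z_N,\bar Z_1,\dots,\bar Z_N)$ whose degree is the Catalan number $\frac1{N+1}\binom{2N}N$. For $N\geqslant3$ this extension is not solvable by radicals.
\end{enumerate}
\end{main}

Statement~(5) accounts for the square root in Strachan's two-vortex metric. It also shows that there is no formula of the same kind for three or more vortices, so auxiliary algebraic quantities such as the $t_j$ cannot be replaced by radicals. Krusch and Speight found, to their surprise, that one of their polygon surfaces in $\M_{2k-1}$ has constant curvature. This is the case $N=1$, $B(z)=z^k$ of Statement~(4).

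The integral in Statement~(3) is, up to a constant factor, the Kirillov--Kostant form of the exceptional Virasoro coadjoint orbit $\mathrm{Diff}(S^1)/\mathrm{PSL}^{(n)}(2,\mathbb R)$ \cite{W88}, written as in \cite{AS89} for the diffeomorphism $\vartheta/n$. On closed surfaces, the related link between vortices and flat $\mathrm{SL}(2,\mathbb R)$-connections goes back to Hitchin \cite{H87}.

\medskip

Several ingredients come from other subjects. The electrostatic description of the fibers of a Blaschke product is due to Grinshpan \cite{G02} and Semmler and Wegert \cite{SW19}; see also \cite{GNNR20}. The function being maximized is a real form of the master function of the Gaudin model \cite{RV95,Sc02}, whose critical values are known to generate accessory parameters. Composition of holomorphic maps was used to produce vortices by Baptista \cite{B14}. The Catalan count of rational maps with given critical points is due to Goldberg \cite{G91}. What is new here is the resulting description of the vortex metric.

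\bigskip

Section~\ref{sec:vor} reviews hyperbolic vortices and the Strachan--Samols formula. Section~\ref{sec:fek} solves the Fekete problem and computes its Hessian. Statements~(1) and~(2) are proved in Section~\ref{sec:pot}, and Statements~(3), (4) and (5) in Sections~\ref{sec:bdy}, \ref{sec:cov} and \ref{sec:alg}. Section~\ref{sec:three} works out the case of three vortices.

\section{Vortices on the Hyperbolic Plane}\label{sec:vor}

\subsection{The vortex equations}

Give $\D$ the metric $\Omega\,dz\,d\bar z$, with $\Omega=8(1-|z|^2)^{-2}$. An {\em $N$-vortex} is a pair consisting of a real 1-form $A$ and a complex function $\phi$ such that
\[
(d\phi-iA\phi)^{0,1}=0,\qquad *dA=\tfrac12\left(1-|\phi|^2\right),
\]
where $|\phi|\to1$ at $\T$ with winding number $N$. The moduli space $\M_N$ is the set of $N$-vortices modulo gauge.

\begin{thm}\label{thm:wh}
{\rm [Witten \cite{W77} and Heins \cite[Theorem~29.1]{H62}]} Every $N$-vortex is gauge equivalent to one with
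\[
\phi=\frac{1-|z|^2}{1-|f|^2}\,f'
\]
for a Blaschke product $f$ of degree $n$, and every such $f$ gives an $N$-vortex. Every effective divisor of degree $N$ in $\D$ is represented by some $f$, which is unique up to composition on the left with an automorphism of $\D$.
\end{thm}

Thus $\M_N\cong\mathrm{Sym}^N(\D)$. We put
\[
P(z)=\prod_r(z-Z_r),\qquad P^*(z)=\prod_r(1-\bar Z_rz).
\]
The coefficients of $P$ are global holomorphic coordinates on $\M_N$. A divisor is {\em simple} if its points are distinct. Near a simple divisor the $Z_r$ are coordinates, and we write $\partial_r=\partial/\partial Z_r$ and $\partial_{\bar s}=\partial/\partial\bar Z_s$.

Up to a unimodular constant, a representing Blaschke product is $f=p/q$, where
\[
p=\prod_{j=1}^n(z-a_j),\qquad q=\prod_{j=1}^n(1-\bar a_jz).
\]
The Wronskian $W=p'q-pq'$ has degree at most $2N$, and its divisor in $\D$ is $D$. On $\T$ we have $zf'/f=|f'|$ and $pq=z^n|q|^2$, so $z^{-N}W=|f'||q|^2>0$ there. Hence the zeros of $W$ are symmetric under reflection in $\T$. Since $z^{-N}PP^*=|P|^2$ on $\T$, we obtain a number $\kappa>0$ with
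\begin{equation}\label{eq:wr}
W=\kappa PP^*,\qquad\text{and}\qquad |f'|=\kappa\,|P^*|^2/|q|^2\ \text{ on }\T .
\end{equation}
The polynomials $P^*$ and $q$ have no zeros in $\overline\D$ and equal $1$ at the origin. Therefore $\log\kappa$ is the mean of $\log|f'|$ over $\T$.

\subsection{The metric}

The squared length of a tangent vector to $\M_N$ is the squared $L^2$-norm of its representative $(\dot A,\dot\phi)$ orthogonal to the gauge orbit. We use the following result in the normalization of \cite[Equations~(2.17)--(2.20)]{KSp10}.

\begin{thm}\label{thm:ss}
{\rm [Strachan \cite{St92} and Samols \cite{Sa92}]} The metric $\gamma$ is a smooth K\"ahler metric on $\M_N$. At a simple divisor, define $b_r$ by
\[
\log|\phi|^2=\log|z-Z_r|^2+\mathrm{const}+\tfrac12\bar b_r(z-Z_r)+\tfrac12b_r(\bar z-\bar Z_r)+O(|z-Z_r|^2).
\]
Then $\gamma_{r\bar s}=\pi\left(\Omega(Z_r)\delta_{rs}+2\partial_rb_s\right)$, and $\omega=\frac i2\sum\gamma_{r\bar s}\,dZ_r\wedge d\bar Z_s$.
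\end{thm}

\begin{lem}\label{lem:beta}
At a simple divisor, let $\beta_r=f'''(Z_r)/(2f''(Z_r))$. Then $\beta_r$ does not depend on the choice of $f$, and
\begin{gather}
\gamma_{r\bar s}=4\pi\,\partial_{\bar s}\beta_r,\label{eq:gb}\\
\beta_r=\sum_{s\neq r}\frac1{Z_r-Z_s}+\frac{(P^*)'}{P^*}(Z_r)-2\,\frac{q'}q(Z_r).\label{eq:beta}
\end{gather}
\end{lem}

\begin{proof}
Put $\epsilon=z-Z_r$. Then $f'=f''(Z_r)\,\epsilon\,(1+\beta_r\epsilon+O(\epsilon^2))$ and $f=f(Z_r)+O(\epsilon^2)$. Theorem~\ref{thm:wh} therefore gives
\[
b_r=2\bar\beta_r-\frac{4Z_r}{1-|Z_r|^2}.
\]
This proves the independence of $f$. The derivative of the last term cancels $\Omega$ in Theorem~\ref{thm:ss}, leaving $\gamma_{r\bar s}=4\pi\partial_r\bar\beta_s$. Since $\gamma$ is Hermitian, \eqref{eq:gb} follows. Equation \eqref{eq:beta} follows from $f'=\kappa PP^*/q^2$.
\end{proof}

\section{The Fekete Problem}\label{sec:fek}

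Fix $D\in\M_N$, not necessarily simple. For distinct points $t_j=e^{i\theta_j}$, $1\leqslant j\leqslant n$, set
\[
E=\sum_{j<k}\log|t_j-t_k|^2-\sum_j\log|P(t_j)|^2,\qquad Q(z)=\prod_j(z-t_j).
\]
Thus $\log\Phi=\max E$. The first statement below is known \cite{G02,SW19,GNNR20}. We prove it because the same argument gives the Hessian.

\begin{thm}\label{thm:fek}
{\rm [The Fekete sets]} Let $f$ represent $D$.
\begin{enumerate}
\item The critical points of $E$ are the orderings of the fibers $f^{-1}(\zeta)$, $\zeta\in\T$. All of them are global maxima.
\item At a critical point, $m_jm_k\,\partial_{\theta_j}\partial_{\theta_k}E=-2\mathcal L_{jk}$.
\item If $t_n$ is held fixed, a Fekete set extends real analytically to all nearby divisors. In particular, $\Phi$ is real analytic on $\M_N$.
\end{enumerate}
\end{thm}

\begin{proof}
On $\T$ we have $|t_j-t_k|^2=-(t_j-t_k)^2/(t_jt_k)$ and $|P|^2=z^{-N}PP^*$. Hence
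\[
e^E=\pm\prod_{j<k}(t_j-t_k)^2\Big/\prod_j(PP^*)(t_j).
\]
Let $R=PP^*/Q^2$, and let $g_j=(PP^*)(t_j)/Q'(t_j)^2\neq0$ be the coefficient of its double pole at $t_j$. Logarithmic differentiation gives
\begin{equation}\label{eq:res}
\partial_{\theta_j}E=it_j\bigg(\sum_{k\neq j}\frac2{t_j-t_k}-\frac{(PP^*)'}{PP^*}(t_j)\bigg)=-\frac{it_j}{g_j}\,\mathrm{Res}_{t_j}R .
\end{equation}
So the critical points are the configurations for which $R$ has no residues.

Take $f=p/q$. If the $t_j$ form the fiber over $\zeta$, then $Q$ is proportional to $p-\zeta q$. By \eqref{eq:wr}, $R$ is then a multiple of the derivative of $q/(p-\zeta q)$, so it has no residues.

Conversely, suppose that $R$ has no residues. Since $R=O(z^{-2})$ at infinity, $R=\sum g_j(z-t_j)^{-2}$. The identities at the start of the proof give $g_j=\varepsilon m_jt_j$, with $\varepsilon=(-1)^N/\prod_kt_k$. Hence
\begin{equation}\label{eq:F}
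F(z)=\sum_jm_j\frac{t_j+z}{t_j-z}\qquad\text{satisfies}\qquad F'=\frac{2PP^*}{\varepsilon Q^2}.
\end{equation}
The function $F$ has degree $n$, has positive real part in $\D$, and is imaginary on $\T$ away from its poles. So $\tilde f=(F-1)/(F+1)$ is a Blaschke product that represents $D$. Its fiber over $1$ consists of the $t_j$, and $|\tilde f'(t_j)|=1/m_j$. By Theorem~\ref{thm:wh}, the $t_j$ also form a fiber of $f$.

As $\zeta$ moves on $\T$, the fiber traces a smooth curve of critical points, along which $E$ is constant. The maximum of $E$ is attained, because $E\to-\infty$ at collisions. This proves (1).

For $j\neq k$ we have $\partial_{\theta_j}\partial_{\theta_k}E=2|t_j-t_k|^{-2}$. The curve $\alpha\mapsto\tilde f^{-1}(e^{i\alpha})$ consists of critical points, so its velocity $(m_1,\dots,m_n)$ is in the kernel of the Hessian. Thus the matrix in (2) has off-diagonal entries $2c_{jk}$ and zero row sums, which proves (2).

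The quadratic form of $\mathcal L$ is $\sum_{j<k}c_{jk}(u_j-u_k)^2$, so $L$ is positive definite. The implicit function theorem now solves the equations $\partial_{\theta_j}E=0$, $j\leqslant N$, real analytically in the coefficients of $P$, with $t_n$ fixed. The residues of $R$ add up to zero, so the remaining equation also holds, by \eqref{eq:res}. By (1) the solution is a Fekete set. This proves (3).
\end{proof}

\begin{cor}\label{cor:val}
If $f$ represents $D$ and has zeros $a_j$, then $\Phi(D)=\kappa^n\big/\prod_{j,k}(1-a_j\bar a_k)$.
\end{cor}

\begin{proof}
Take the Fekete set $f^{-1}(1)$ for $f=p/q$, and write $p-q=\ell Q$ with $\ell\in\C$. Then $W=\ell(Q'q-Qq')$, so \eqref{eq:wr} gives $\kappa|P(t_j)|^2=|\ell\,Q'(t_j)\,q(t_j)|$. Therefore
\[
\Phi=\prod_j\frac{|Q'(t_j)|}{|P(t_j)|^2}=\frac{\kappa^n}{\big|\ell^n\prod_jq(t_j)\big|}.
\]
The expression $\ell^n\prod_j q(t_j)$ is the resultant of $p-q$ and $q$, both taken with formal degree $n$. It equals the resultant of $p$ and $q$, which is $\prod_jq(a_j)=\prod_{j,k}(1-a_j\bar a_k)>0$.
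\end{proof}

\section{The K\"ahler Potential and the Metric}\label{sec:pot}

\begin{proof}[Proof of Statements (1) and (2)]
The product $\prod(1-Z_r\bar Z_s)$ is positive, and is a polynomial in the coefficients of $P$ and $P^*$. So $\K$ is real analytic on $\M_N$ by Theorem~\ref{thm:fek}. The formula for $\log\Phi$ is Corollary~\ref{cor:val}.

Let $D$ be simple, and let the Fekete set vary as in Theorem~\ref{thm:fek}(3). Since it is a critical point of $E$,
\begin{equation}\label{eq:dphi}
\partial_r\log\Phi=\sum_j\frac1{t_j-Z_r}=-\frac{Q'}Q(Z_r)=-\frac{q'}q(Z_r).
\end{equation}
The last equality holds because $Q'q-Qq'$ is a multiple of $W$, and so vanishes at $Z_r$. Comparing with \eqref{eq:beta}, we get
\begin{equation}\label{eq:dK}
\partial_r\K=4\pi\bigg(\frac{(P^*)'}{P^*}-2\,\frac{q'}q\bigg)(Z_r)=4\pi\bigg(\beta_r-\sum_{s\neq r}\frac1{Z_r-Z_s}\bigg).
\end{equation}
The last sum is holomorphic, so \eqref{eq:gb} gives $\partial_{\bar s}\partial_r\K=\gamma_{r\bar s}$. Simple divisors are dense, hence $\omega=\frac i2\partial\bar\partial\K$ everywhere. This proves Statement~(1).

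For Statement~(2), regard $E$ as a function of the independent variables $Z$ and $\theta$. It is pluriharmonic in $Z$, and
\[
m_j\,\partial_r\partial_{\theta_j}E=-i\xi_{rj},\qquad m_j\,\partial_{\bar s}\partial_{\theta_j}E=i\bar\xi_{sj}.
\]
Write $\partial_{\bar s}\theta_j=m_ju_j$, so that $u_n=0$. Differentiating the equations $\partial_{\theta_j}E=0$, $j\leqslant N$, and using Theorem~\ref{thm:fek}(2), we find $-2(Lu)_j+i\bar\xi_{sj}=0$. Therefore
\[
\partial_{\bar s}\partial_r\log\Phi=-i\sum_{j=1}^N\xi_{rj}u_j=\frac12\sum_{j,k=1}^N\xi_{rj}(L^{-1})_{jk}\bar\xi_{sk}.
\]
The second term of $\K$ contributes $-4\pi(1-Z_r\bar Z_s)^{-2}$, which completes the proof.
\end{proof}

Statement~(2) can be written in a form that is valid at coincident vortices. Let $\mu_k=\sum_rZ_r^k$. For a tangent vector $\dot P$ put $\xi_j=m_jt_j\,(\dot P/P)'(t_j)$. At a simple divisor $\xi_j=\sum_r\dot Z_r\xi_{rj}$, and $\sum_{j=1}^n\xi_j=0$ by \eqref{eq:F}. So $L^{-1}$ may be replaced by the inverse $\mathcal L^{-1}$ of $\mathcal L$ on vectors with zero sum. By continuity, on all of $\M_N$,
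\begin{equation}\label{eq:all}
\gamma(\dot P,\dot P)=4\pi\sum_{j,k=1}^n\xi_j(\mathcal L^{-1})_{jk}\bar\xi_k-4\pi\sum_{k\geqslant1}\frac{|\dot\mu_k|^2}k .
\end{equation}

\begin{example}
Write $P=z^N+\sum e_kz^{N-k}$, and evaluate \eqref{eq:all} at $P=z^N$. Here $f=z^n$, and we take the $t_j$ to be the $n$-th roots of unity. The formula is unchanged by a common rescaling of the $m_j$, so we may set $m_j=1$. Then $\xi_j=-\sum_kk\dot e_kt_j^{-k}$. Also $\dot\mu_k=-k\dot e_k$ for $k\leqslant N$, and $\dot\mu_k=0$ for $k>N$. The vector $(t_j^{-k})_j$ is an eigenvector of $\mathcal L$ with eigenvalue
\[
\frac12\sum_{l=1}^{n-1}\frac{\sin^2(\pi kl/n)}{\sin^2(\pi l/n)}=\frac{k(n-k)}2 .
\]
Hence at the coincident $N$-vortex
\[
\gamma=4\pi\sum_{k=1}^Nk\,\frac{n+k}{n-k}\,|de_k|^2 .
\]
The terms with $k>N/2$ agree with \cite[Equation~(3.29)]{KSp10} at $\chi=0$.
\end{example}

\section{The K\"ahler Form at Infinity}\label{sec:bdy}

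In this section all forms are pulled back to the manifold of Blaschke products of degree $n$. Let $\nu_k=\sum_ja_j^k$. Then
\begin{equation}\label{eq:logs}
\log P^*=-\sum_{k\geqslant1}\frac{\bar\mu_k}kz^k,\qquad \log q=-\sum_{k\geqslant1}\frac{\bar\nu_k}kz^k .
\end{equation}
Both functions are holomorphic near $\overline\D$ and depend smoothly on $f$. So the series below converge locally uniformly, together with their derivatives.

\begin{proof}[Proof of Statement (3)]
Substituting \eqref{eq:logs} into \eqref{eq:dK} gives
\[
\partial\K=4\pi\sum_k\frac1k\,(2\bar\nu_k-\bar\mu_k)\,d\mu_k .
\]
This holds at simple divisors, and hence everywhere by continuity. Therefore
\[
\omega=-\frac i2\,d\partial\K=2\pi i\sum_k\frac1k\,d\mu_k\wedge d(2\bar\nu_k-\bar\mu_k).
\]
Since $\omega$ is real, we may average this expression with its conjugate. The result is
\begin{equation}\label{eq:om}
\omega=2\pi i\sum_k\frac1k\Big(d\nu_k\wedge d\bar\nu_k-d(\nu_k-\mu_k)\wedge d(\bar\nu_k-\bar\mu_k)\Big).
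\end{equation}
On $\T$ we have $p=z^n\bar q$. Together with \eqref{eq:wr}, this gives
\[
\vartheta=\mathrm{const}+n\theta-2\,\mathrm{Im}\log q,\qquad\log\vartheta'=\log\kappa+2\,\mathrm{Re}\,(\log P^*-\log q).
\]
For $k>0$, the coefficients of $e^{-ik\theta}$ in $\vartheta-n\theta$ and in $\log\vartheta'$ are thus $i\nu_k/k$ and $(\nu_k-\mu_k)/k$, respectively. If $u$ and $v$ are real periodic functions whose coefficients of $e^{-ik\theta}$ are $u_k$ and $v_k$, then
\[
\int_0^{2\pi}uv'\,d\theta=2\pi i\sum_{k>0}k\,(u_k\bar v_k-\bar u_kv_k).
\]
Applying this to the two terms of the integral in Statement~(3) gives \eqref{eq:om}, evaluated on $X$ and $Y$.
\end{proof}

\section{Coverings and Exact Geodesics}\label{sec:cov}

Let $B$ be a Blaschke product of degree $k$, with critical divisor $R_B$ in $\D$. If $f$ represents $D$, then $f\circ B$ represents
\[
\iota_B(D)=B^*D+R_B .
\]
The map $\iota_B$ is holomorphic and injective, and depends real analytically on $B$. We mark quantities on $\M_{kn-1}$ with a hat, and regard $\gamma$ and $\hat\gamma$ as Hermitian forms on vectors of type $(1,0)$.

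\begin{proof}[Proof of Statement (4)]
Assume first that $R_B$ is simple. Consider the dense open set of simple divisors $D$ that avoid the critical values of $B$. There $\iota_B(D)$ is simple, and its points $w$ are of two kinds. Expanding $(f\circ B)'=(f'\circ B)B'$ at $w$ gives
\[
\hat\beta_w=B'(w)\,\beta_r+\frac{3B''(w)}{2B'(w)}\quad\text{if }B(w)=Z_r,
\qquad
\hat\beta_w=\frac{B'''(w)}{2B''(w)}\quad\text{if }w\in R_B .
\]
Points of the first kind depend holomorphically on $D$, and those of the second kind are constant. So for a $(1,0)$-vector $X$ on $\M_N$, the antiholomorphic derivative $\bar X\hat\beta_w$ equals $B'(w)\bar X\beta_r$ in the first case, and zero in the second.

For a $(1,0)$-vector $U=(U_w)$ at $\iota_B(D)$, define a vector $\tau U$ at $D$ by
\[
(\tau U)_r=\sum_{B(w)=Z_r}B'(w)\,U_w .
\]
By \eqref{eq:gb},
\[
\hat\gamma(U,\iota_{B*}X)=4\pi\sum_wU_w\,\bar X\hat\beta_w=4\pi\sum_r(\tau U)_r\,\bar X\beta_r=\gamma(\tau U,X).
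\]
Since $\tau\circ\iota_{B*}=k$, we get $\iota_B^*\hat\gamma=k\gamma$. The same identity shows that the orthogonal complement of the image of $\iota_{B*}$ is $\ker\tau$, which is a holomorphic subbundle. The Chern connection of an orthogonal sum of holomorphic bundles preserves the summands. As $\hat\gamma$ is K\"ahler, its Chern connection is the Levi-Civita connection. Hence the second fundamental form of $\iota_B$ vanishes.

The pairs $(B,D)$ considered so far are dense. By continuity $\iota_B^*\hat\gamma=k\gamma$ for all $B$ and $D$, so $\iota_B$ is always an immersion. Its second fundamental form is then continuous in $(B,D)$, and vanishes identically. Finally, $\iota_B$ is proper and injective, hence an embedding.
\end{proof}

For $N=1$ the metric is $12\pi(1-|Z|^2)^{-2}dZ\,d\bar Z$, whose curvature is $-1/(3\pi)$. We obtain exact scattering trajectories that need not have any symmetry.

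\begin{cor}
Let $B$ be any Blaschke product of degree $k$, and let $Z(t)$ be a geodesic of the hyperbolic plane. Place $k$ vortices at the solutions of $B(w)=Z(t)$, and keep $k-1$ vortices at rest at the critical points of $B$ in $\D$. This motion is a geodesic of $\M_{2k-1}$. It lies in a totally geodesic hyperbolic plane of curvature $-1/(3\pi k)$.
\end{cor}

\section{The Algebraic Degree of the Metric}\label{sec:alg}

We work in the field of fractions of the ring of complex valued real analytic functions on $\D^N$. Let $K_N=\C(Z_1,\dots,Z_N,\bar Z_1,\dots,\bar Z_N)$. Normalize the representing Blaschke product by $f(0)=0$, and write
\[
p=z^n+c_1z^N+\dots+c_Nz,\qquad q=1+\bar c_1z+\dots+\bar c_Nz^N .
\]
The $c_k$ are real analytic in $D$. Indeed, $f$ is a unimodular multiple of $(F-F(0))/(F+F(0))$, with $F$ as in \eqref{eq:F}, and Theorem~\ref{thm:fek}(3) applies. Let $H_N$ be the field generated over $K_N$ by the $c_k$ and $\bar c_k$.

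Let $\Gr_N$ be the Grassmannian of 2-planes in the space of polynomials of degree at most $n$. The $c_k$ and $\bar c_k$ are the standard affine coordinates of the plane $\langle p,q\rangle$. The {\em Wronski map}
\[
\Wr:\Gr_N\to\mathbb P^{2N},\qquad\langle p,q\rangle\mapsto[p'q-pq'],
\]
is finite of degree $C_N=\frac1{N+1}\binom{2N}N$ \cite{G91}. The next lemma collects the facts about this map that we need.

\begin{lem}\label{lem:wr}
We have $[H_N:K_N]=C_N$. For $N\geqslant3$ the Galois group of the normal closure of $H_N/K_N$ is not solvable.
\end{lem}

\begin{proof}
Let $K^0$ be the field generated by the ratios of the coefficients of $PP^*$. The extension $K_N/K^0$ is Galois, with group $S_{2N}$ permuting the roots $Z_r$ and $1/\bar Z_r$. By \eqref{eq:wr}, the field $H^0=\C(c_k,\bar c_k)$ contains $K^0$, and $H^0/K^0$ is the extension of function fields defined by $\Wr$. The field $H_N$ is the splitting field of $W$ over $H^0$.

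For the first claim we may assume $N\geqslant2$, since $C_1=1$. It suffices to show that the roots of $\Wr(V)$ have monodromy $S_{2N}$ as $V$ varies in $\Gr_N$. Fix $Q=\prod_j(z-t_j)$ with $n$ distinct roots. The plane spanned by $Q$ and $Q\sum_j x_j/(t_j-z)$ has Wronskian proportional to $Q^2\sum_j x_j(t_j-z)^{-2}$. These Wronskians cut out the hyperplane sections of the nondegenerate curve
\[
z\mapsto\left[(t_1-z)^{-2}:\dots:(t_n-z)^{-2}\right]\in\mathbb P^N .
\]
This map is birational onto its image. Indeed, the double covers $(t_j-z)^2/(t_1-z)^2$, $j=2,3$, have different deck involutions. The curve therefore has degree $2N$. By the uniform position lemma \cite[Chapter~III, \S1]{ACGH}, the points of a general hyperplane section have full symmetric monodromy. Thus $[H_N:H^0]=(2N)!$ and $[H_N:K_N]=C_N$.

Now let $N=3$, so that $C_N=5$. For $\epsilon\neq0$, direct calculation shows that the five distinct planes
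\[
\langle z^4+3az^2+a^2,\ z^3+az\rangle\ \ (a^3=\epsilon),\qquad
\langle z^4+2bz,\ z^3+b\rangle\ \ (2b^2=-\epsilon)
\]
have Wronskian $z^6-\epsilon$. When $\epsilon$ goes once around the origin, they are permuted by the product of a 3-cycle and a disjoint transposition. The monodromy group of $\Wr$ is transitive and contains a transposition, so it is $S_5$. The Galois group of the normal closure of $H_3/K_3$ is a normal subgroup of it, because $K_3/K^0$ is Galois. This subgroup is transitive by the first claim, so it contains $A_5$.

For $N>3$, consider
\[
Y_N=\Big\{(V,\zeta)\in\Gr_N\times\C^{2N}\ :\ \Wr(V)=\Big[\prod_a(z-\zeta_a)\Big]\Big\}.
\]
It is finite and flat over $\C^{2N}$, since $\Wr$ is a finite map of smooth varieties. By the first claim it is irreducible, and its function field extension over $\C^{2N}$ is $H_N/K_N$. Put $g=\prod_{i=1}^{N-3}(z-y_i)$. Since $\Wr(gV)=g^2\,\Wr(V)$, there is an injective map
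\[
Y_3\times\C^{N-3}\to Y_N,\qquad(V,\zeta,y)\mapsto(gV,\ \zeta,y_1,y_1,\dots,y_{N-3},y_{N-3}).
\]
Its image is a subvariety lying over a linear subspace of $\C^{2N}$, and the corresponding residue field extension is $H_3(y)/K_3(y)$. For a Galois extension of an integrally closed domain, each residue field extension is normal, and its group is a quotient of a decomposition group \cite[Chapter~VII, Proposition~2.5]{L02}. So the Galois group for $N=3$ is a subquotient of the one for $N$, and the latter is not solvable.
\end{proof}

It remains to show that the metric determines the Blaschke product rationally.

\begin{lem}\label{lem:gen}
The field $M$ generated over $K_N$ by the $\gamma_{r\bar s}$ equals $H_N$.
\end{lem}

\begin{proof}
Every algebraic extension of $K_N$ inside our ambient field is preserved by $\partial_r$ and $\partial_{\bar s}$. By \eqref{eq:beta} we have $\beta_r\in H_N$, so \eqref{eq:gb} gives $M\subset H_N$.

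We claim that any $u\in H_N$ annihilated by all the $\partial_{\bar s}$ lies in $\C(Z)$. The rotation $Z\mapsto e^{i\alpha}Z$ multiplies $c_k$ by $e^{ik\alpha}$. Hence in the Taylor series of $c_k$ or $\bar c_k$ at the origin, the coefficient of each monomial $\bar Z^I$ is a homogeneous polynomial in $Z$. We can therefore write $u=u_1/u_2$, where $u_l=\sum_Iu_{l,I}(Z)\bar Z^I$ are convergent series and the $u_{l,I}$ are polynomials. Near the origin $u$ is a meromorphic function of $Z$ alone, so $u_{1,I}=u\,u_{2,I}$ for all $I$. Choosing $I$ with $u_{2,I}\neq0$ proves the claim.

Let $T:H_N\to M$ be the trace divided by $[H_N:M]$. It commutes with the $\partial_{\bar s}$. Since $\partial_{\bar s}\beta_r\in M$, the element $\beta_r-T\beta_r$ is annihilated by every $\partial_{\bar s}$. By the claim it lies in $M$, and hence $\beta_r\in M$. Equation \eqref{eq:beta} then shows that $y_r=q'(Z_r)/q(Z_r)$ lies in $M$.

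The $N$ equations $q'(Z_r)=y_rq(Z_r)$ form a linear system over $M$ for $\bar c_1,\dots,\bar c_N$. At a simple divisor, a solution of the homogeneous system is a polynomial $x$ with $\deg x\leqslant N$ and $x(0)=0$, such that $P$ divides $x'q-xq'$. The linear map $x\mapsto x'q-xq'\bmod P$ depends continuously on $D$. When $P=z^N$ we have $q=1$, and the map is $x\mapsto x'$, which is invertible. So the determinant of the system is not identically zero, and $\bar c_k\in M$ by Cramer's rule. The field $M$ is closed under complex conjugation, since $\gamma$ is Hermitian. Thus $c_k\in M$ as well.
\end{proof}

Statement~(5) follows from Lemmas~\ref{lem:wr} and~\ref{lem:gen}, because a finite extension contained in a tower of radical extensions has a solvable normal closure. This completes the proof of the Main Theorem.

\section{Three Vortices}\label{sec:three}

For $N=3$ the extension in Statement~(5) has degree five, and the potential can be written down from a single quintic. If $g$ is an automorphism of $\D$, then $|g(x)-g(y)|^2=|g'(x)||g'(y)||x-y|^2$. So for every $N$
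\[
\Phi(gD)=\Phi(D)\prod_r|g'(Z_r)|^{-n},
\]
and it suffices to find $\Phi$ when $Z_3=0$. Put
\[
w_0=Z_1Z_2,\qquad w_1=-(Z_1+Z_2)-w_0(\bar Z_1+\bar Z_2),\qquad w_2=1+|Z_1+Z_2|^2+|w_0|^2 .
\]
Then $PP^*=z(w_0+w_1z+w_2z^2+\bar w_1z^3+\bar w_0z^4)$. With $f(0)=0$ we have $p=z^2(z^2+c_1z+c_2)$, and \eqref{eq:wr} becomes
\[
2c_2=\kappa w_0,\qquad3c_1+c_2\bar c_1=\kappa w_1,\qquad4+2|c_1|^2=\kappa w_2 .
\]
The first two equations give
\[
c_2=\frac{\kappa w_0}2,\qquad c_1=\frac{2\kappa\,(6w_1-\kappa w_0\bar w_1)}{36-\kappa^2|w_0|^2},
\]
and the third becomes
\[
(\kappa w_2-4)\left(36-\kappa^2|w_0|^2\right)^2=8\kappa^2\,|6w_1-\kappa w_0\bar w_1|^2 .
\]
By Theorem~\ref{thm:wh}, there is exactly one root $\kappa>0$ for which both zeros of $z^2+c_1z+c_2$ lie in $\D$. For this root, Corollary~\ref{cor:val} gives
\[
\Phi=\frac{\kappa^4}{(1-|c_2|^2)^2-|c_1-c_2\bar c_1|^2}.
\]
Together with Statement~(1), this determines the three-vortex metric on all of $\M_3$.

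\end{document}
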